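\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{latexsym,amsfonts,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{On the optimal rates of approachability\\ in spaces of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal rate of approachability in the purely informative game of Perchet and Quincampoix, where outcomes are product measures and targets are closed sets of measures. If the action sets have dimensions $a$ and $b$, every approachable set, convex or not, is approached in the Wasserstein distance $W_p$ at the rate $n^{-1/\max(a+b,2p)}$, with a logarithmic factor when $a+b=2p$. This order cannot be improved, even for convex targets.

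The lower bound rests on a construction that multiplies the sizes of the two players. It also gives, up to logarithmic factors, the worst-case rate in Blackwell's theorem for finite games and arbitrary norms: this rate is $\sqrt{|I||J|/n}$ as soon as the numbers of actions are polynomially related. With partial monitoring, the corresponding lower bound holds in the Euclidean norm. Finally, we characterize the sets of measures that are approachable with pure actions.
\end{abstract}

\noindent{\bf\large Introduction}\quad
Blackwell's theorem \cite{Blackwell} comes with a rate, and most of its applications depend on it. In a Euclidean norm, a convex approachable set is approached at the speed $n^{-1/2}$, with a constant that only involves the magnitude of the payoffs. Many problems are not Euclidean, however. Regrets are measured in supremum norms, unobserved payoffs by a worst-case distance, and distributions of play in total variation or by transport costs. One method covers all of them: record the joint distribution of the actions of the two players, and solve the problem in that larger space. Perchet and Quincampoix \cite{PQ} made this lifting into a game of its own, in order to treat full and partial monitoring together.

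The lifting looks wasteful, because it charges Player~1 the cost of estimating an arbitrary distribution on the product of the two action sets. Yet he chooses one of the two marginals, he may spread it as he wishes, and each outcome is a product measure. One could therefore expect the sizes of the two action sets to add up rather than to multiply. We show that they multiply: in the worst case, approaching a set is as slow as estimating a distribution on the product.

\subsection*{Finite games}

At each stage $n\geq1$, the players simultaneously choose $i_n\in I$ and $j_n\in J$, where $I$ and $J$ are finite. The payoff $\rho(i_n,j_n)$ lies in a normed space $\R^k$, and Player~1 then observes $j_n$. Functions on $I\times J$ are extended bilinearly to $\Delta(I)\times\Delta(J)$, and $\overline{\rho}_n$ denotes the average of the first $n$ payoffs; the same bar is used for all sequences. A closed set $C$ is approachable if Player~1 can make $\E\, d(\overline{\rho}_n,C)$ tend to $0$, uniformly in the strategy of Player~2. For convex $C$, Blackwell proved that this holds if and only if
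\begin{equation}\label{blackwell}
\forall\, y\in\Delta(J),\ \exists\, x\in\Delta(I),\quad \rho(x,y)\in C .
\end{equation}

For payoffs in the unit ball of an arbitrary norm, lifting to $\Delta(I\times J)$ gives the rate $\sqrt{|I||J|/n}$. This bound appears in Mannor, Perchet and Stoltz \cite{MPS} for set-valued payoffs; see also Dann et al.\ \cite{Dann} for the supremum norm. The best lower bound we know of is that of swap regret, $\sqrt{|I|\log|I|/n}$ (Blum and Mansour \cite{BM}, Ito \cite{Ito}). For square games, this leaves the number of stages needed undetermined between $|I|\log|I|$ and $|I|^2$. Anagnostides et al.\ \cite{AFFLS} obtain a quadratic lower bound for linear swap regret over a suitable convex body. It does not apply to mixed actions of a finite game, for which linear swap regret is ordinary swap regret.

With partial monitoring, Player~1 observes a signal in a finite set $S$ instead of $j_n$. Perchet \cite{Perchet} showed that a closed convex set $C$ is then approachable if and only if, for every $y$, there is an $x$ such that $\rho(x,y')\in C$ for all the $y'$ that induce the same laws of signals as $y$. Kwon and Perchet \cite{KP} found the optimal dependence on $n$ for polytopes, with constants depending on the game.

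\subsection*{Purely informative game}

Let $X\subset\R^a$ and $Y\subset\R^b$ be compact sets, with $a,b\geq1$, and put $Z=X\times Y$ and $D=a+b$. At stage $n$, the players choose $\bx_n\in\Delta(X)$ and $\by_n\in\Delta(Y)$. These measures are observed, and the outcome is $\theta_n=\bx_n\otimes\by_n\in\Delta(Z)$. Strategies $\sigma$ and $\tau$ of the two players are functions of the past choices. A closed set $E\subset\Delta(Z)$ is approachable if, for every $\varepsilon>0$, there are a strategy $\sigma$ and an integer $N$ such that $W_p(\overline{\theta}_n,E)\leq\varepsilon$ for all $n\geq N$ and all $\tau$. Here $W_p$ is the Wasserstein distance of order $p\geq1$, and the notion does not depend on $p$. In \cite{PQ}, $p=2$, $X$ is the set of mixed actions of Player~1, and $Y$ is the set of laws of signals that Player~2 can generate.

Perchet and Quincampoix characterized approachable sets through Kantorovitch potentials, and studied weak approachability in \cite{PQ2}. Their proof goes through an unspecified modulus of continuity and gives no rate. For convex targets and $p=1$, upper bounds can be derived from the martingale estimates of Rakhlin, Sridharan and Tewari \cite{RST}. A sharp rate is known for the set of calibrated measures on $[0,1]\times\{0,1\}$ (see \cite{GSTT} for this formulation): it is $n^{-1/2}$, by Qiao and Zheng \cite{QZ} and Ji and Gu \cite{JG}.

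\subsection*{Organization and main results}

Our main result is that, when $X$ and $Y$ have nonempty interiors and $a+b\neq2p$,
\begin{equation}\label{main}
\sup_{E}\ \inf_\sigma\ \sup_\tau\ W_p(\overline{\theta}_n,E)\ \asymp\ n^{-1/\max(a+b,\,2p)},
\end{equation}
whether $E$ ranges over all closed approachable sets or only over the convex ones. This is also the worst-case rate of convergence of the empirical measure of an i.i.d.\ sample in $Z$ \cite{FG}.

After some preliminaries, we prove the upper bound in Section~\ref{secupper}, together with an elementary characterization of approachable sets (Theorem~\ref{upper}). The same argument characterizes approachability with pure actions (Proposition~\ref{pure}), a case left open in the concluding remarks of \cite{PQ}.

Section~\ref{sectraps} contains the main construction. Proposition~\ref{product} multiplies the number of actions of either player, and the duration of a hard instance with it, while only adding actions to the other player. We iterate it in two ways. In Section~\ref{secfinite}, it shows that the rate $\sqrt{|I||J|/n}$ is optimal up to logarithms (Theorem~\ref{finite}), and that partial monitoring destroys Blackwell's size-free Euclidean bound (Corollary~\ref{partial}). In Section~\ref{seclower}, it gives the lower bound in (\ref{main}), with no logarithmic loss (Theorem~\ref{lower}).

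\section{Some preliminaries on Wasserstein distances}

Recall that $W_p^p(\mu,\nu)$ is the infimum of $\int\|z-z'\|^p\dd\gamma$ over the couplings $\gamma$ of $\mu$ and $\nu$, where $\|\cdot\|$ is the Euclidean norm. Each $W_p$ metrizes the weak-$\star$ topology of the compact set $\Delta(Z)$, and $W_p\geq W_1$.

In this section and the next one, we assume after rescaling that $Z\subset[0,1)^D$. Let $\cQ_l$ be the partition of $[0,1)^D$ into $2^{Dl}$ dyadic cubes, and let $Q_l(z)$ be the cube of $\cQ_l$ that contains $z$. For a signed measure $\mu$, write $[\mu]_l=(\mu(Q))_{Q\in\cQ_l}$. The following bound is classical \cite{FG,WB}.

\begin{lemma}\label{dyadic}
For all $\mu,\nu\in\Delta(Z)$ and every integer $h\geq0$,
\[
W_p^p(\mu,\nu)\leq(2\sqrt D)^p\Big(2^{-ph}+\sum_{l=1}^h2^{-pl}\,\big\|[\mu-\nu]_l\big\|_1\Big).
\]
\end{lemma}
\textbf{Proof:} Couple as much mass as possible inside each cube of $\cQ_h$, then as much of the remainder as possible inside each cube of $\cQ_{h-1}$, and so on. The mass left after level $l$ is $\frac12\|[\mu-\nu]_l\|_1$. Mass coupled at level $l$ travels at most $\sqrt D\,2^{-l}$. \eop

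Define
\[
\varepsilon_p(n)=n^{-1/\max(D,2p)}\ \text{ if } D\neq2p,\qquad \varepsilon_p(n)=n^{-1/2p}(\log_22n)^{1/p}\ \text{ if } D=2p .
\]
We next give a condition under which two sequences $(\theta_n)$ and $(\theta_n^*)$ of $\Delta(Z)$ have close averages. Put $w_l=2^{(D/2-p)l}$ and $h_n=\lfloor(\log_2n)/D\rfloor$, and let
\[
U_{n,l}=\sum_{2^{Dl}\leq t\leq n}[\theta_t-\theta_t^*]_l,\qquad \phi_n(z)=\sum_{l=1}^{h_n}w_l\,U_{n-1,l}\big(Q_l(z)\big).
\]
The function $\phi_n$ depends only on the stages before $n$, and it is constant on the cubes of $\cQ_{h_n}$.

\begin{lemma}\label{steer}
If $\int\phi_n\dd\theta_n\leq\int\phi_n\dd\theta_n^*$ for every $n$, then $W_p(\overline{\theta}_n,\overline{\theta}{}^*_n)\leq K\varepsilon_p(n)$ for every $n$, where $K$ depends only on $D$ and $p$.
\end{lemma}
\textbf{Proof:} Let $V_n=\sum_{l\geq1}w_l\|U_{n,l}\|_2^2$ and $\Sigma_n=\sum_{l=1}^{h_n}w_l$. Two probability vectors are at squared Euclidean distance at most $2$, so
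\[
V_n\leq V_{n-1}+2\int\phi_n\dd(\theta_n-\theta_n^*)+2\Sigma_n\leq V_{n-1}+2\Sigma_n .
\]
Hence $V_n\leq2n\Sigma_n$. Two applications of the Cauchy--Schwarz inequality give
\[
\sum_{l=1}^{h_n}2^{-pl}\|U_{n,l}\|_1\leq\sum_{l=1}^{h_n}w_l\|U_{n,l}\|_2\leq\sqrt{\Sigma_nV_n}\leq\Sigma_n\sqrt{2n}.
\]
For $l\leq h_n$, the stages omitted from $U_{n,l}$ contribute at most $2\cdot2^{Dl}\leq2\cdot2^{Dl/2}\sqrt n$ in $\ell_1$ norm. Lemma~\ref{dyadic} therefore yields
\[
W_p^p(\overline{\theta}_n,\overline{\theta}{}^*_n)\leq(2\sqrt D)^p\Big(2^pn^{-p/D}+\frac{4\Sigma_n}{\sqrt n}\Big).
\]
Finally, $\Sigma_n$ is bounded if $D<2p$, equals $h_n$ if $D=2p$, and is $O(n^{1/2-p/D})$ if $D>2p$. \eop

\section{Approachability of responsive sets}\label{secupper}

Spinat \cite{Spinat} proved that a set is approachable in a finite game if and only if it contains a $B$-set, and \cite{PQ} extends this to measures. For rates, it is more convenient to use a condition in which Player~2 moves first. It is a discrete form of the stability property used in differential games \cite{KS}, whose link with $B$-sets is described in \cite{AQS}.

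\begin{definition}
A nonempty closed set $A\subset\Delta(Z)$ is responsive if
\[
\forall\,\theta\in A,\ \forall\,\lambda\in[0,1],\ \forall\,\by\in\Delta(Y),\ \exists\,\bx\in\Delta(X),\quad(1-\lambda)\theta+\lambda\,\bx\otimes\by\in A .
\]
\end{definition}

\begin{theorem}\label{upper}
A closed set $E\subset\Delta(Z)$ is approachable if and only if it contains a responsive set. In that case, Player~1 has a strategy such that
\[
W_p(\overline{\theta}_n,E)\leq K\varepsilon_p(n)\qquad\text{for every $n$ and every $\tau$},
\]
where $K$ depends only on $X$, $Y$ and $p$.
\end{theorem}
\textbf{Proof:} The necessary part is a compactness argument, given in Appendix~\ref{appnec}. For the sufficient part, Player~1 maintains a fictitious play $\theta_n^*=\bx_n^*\otimes\by_n^*$ whose averages stay in a responsive set $A\subset E$. This is the control with a guide of Krasovskii and Subbotin \cite{KS}; Bernstein and Shimkin \cite{BS} use it for convex sets in finite dimension.

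At stage $n$, consider the zero-sum game on $X\times Y$ in which Player~1 minimizes $\phi_n$. Each dyadic cube is the product of a cube of $\R^a$ and a cube of $\R^b$, so this is a matrix game. Let $v_n$ be its value. Player~1 plays an optimal strategy $\bx_n$, and takes for $\by_n^*$ an optimal strategy of the maximizer. He then chooses $\bx_n^*$ such that $\overline{\theta}{}^*_n\in A$, which is possible by the definition with $\lambda=1/n$. Whatever $\by_n$ is,
\[
\int\phi_n\dd(\bx_n\otimes\by_n)\leq v_n\leq\int\phi_n\dd(\bx_n^*\otimes\by_n^*),
\]
and Lemma~\ref{steer} concludes. \eop

In particular, we recover the characterization in \cite{PQ} of the closed convex approachable sets $C$:
\begin{equation}\label{convex}
\forall\,\by\in\Delta(Y),\ \exists\,\bx\in\Delta(X),\quad\bx\otimes\by\in C .
\end{equation}
Indeed, (\ref{convex}) is necessary (take $\lambda=1$), and it makes a convex set responsive.

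\begin{remark}
Suppose that actions $x_n$ and $y_n$ are drawn independently from $\bx_n$ and $\by_n$, and that only they are observed. Run the same strategy with $\theta_n=\delta_{(x_n,y_n)}$. The assumption of Lemma~\ref{steer} holds in conditional expectation, so $\E V_n\leq2n\Sigma_n$. The empirical measure of the play thus satisfies $\E\,W_p^p(\overline{\theta}_n,E)\leq K^p\varepsilon_p(n)^p$.
\end{remark}

The situation is different if randomization is forbidden, so that $\bx_n$ and $\by_n$ are Dirac masses. Player~2 can then anticipate the action of Player~1. Say that a closed set $G\subset Z$ is \emph{full} if it projects onto $X$. The next result is proved in Appendix~\ref{apppure}; see Telgarsky \cite{Telgarsky} for deterministic approachability in finite dimension.

\begin{proposition}\label{pure}
With pure actions, a closed set $E\subset\Delta(Z)$ is approachable if and only if it contains a nonempty closed set $A$ such that
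\[
\forall\,\theta\in A,\ \forall\,\lambda\in[0,1],\ \forall\,G\text{ full},\ \exists\,\mu\in\Delta(G),\quad(1-\lambda)\theta+\lambda\mu\in A .
\]
It is then approached at the rate $K\varepsilon_p(n)$. In particular, a closed convex set is approachable with pure actions if and only if it meets $\Delta(G)$ for every full set $G$.
\end{proposition}

\section{Traps and their products}\label{sectraps}

A convex target is described by linear inequalities. To prove a lower bound, we let Player~2 draw one of these inequalities jointly with his whole sequence of actions. In this section, $I$ and $J$ are finite sets, whose elements are called rows and columns.

\begin{definition}
A trap on $I\times J$ of length $n$, gain $g>0$ and amplitude $\alpha$ is a random tuple $(f,y_1,\dots,y_n)$ taking finitely many values, with $f:I\times J\to[-\alpha,\alpha]$ and $y_t\in\Delta(J)$, such that:
\begin{enumerate}
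\item[(F)] if $\cF$ is the set of possible values of $f$, then for every $y\in\Delta(J)$ there is an $x\in\Delta(I)$, called a response to $y$, with $\varphi(x,y)\leq0$ for all $\varphi\in\cF$;
\item[(G)] $\E[f(i,y_t)\mid y_1,\dots,y_{t-1}]\geq g$ for every $i\in I$ and every $t\leq n$.
\end{enumerate}
\end{definition}

Property (F) says that the target defined by $\cF$ is approachable. Property (G) says that the drawn inequality is violated on average, whatever Player~1 does. Note that $g\leq\alpha$. A trap remains a trap if it is shortened, if $f$, $g$ and $\alpha$ are multiplied by the same positive number, or if rows or columns are duplicated.

Our starting point uses increments orthogonal to the current position, as in \cite{Spencer,ABRT}.

\begin{lemma}\label{base}
For every $n$, there is a trap with $4$ rows and $4$ columns, of length $n$, gain $n^{-1/2}$ and amplitude $15$.
\end{lemma}
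\textbf{Proof:} Let $I=J$ be the set of vertices of the square $[-2,2]^2$. For $v\in\R^2$ with $\|v\|\leq1$, put $f_v(i,j)=\det(i-v,j-v)$. This expression is affine in each of $i$, $j$ and $v$, and it is bounded by $(2\sqrt2+1)^2<15$. It is skew-symmetric in $(i,j)$, so $x=y$ is a response to $y$.

Let $\eta=n^{-1/2}$ and $v_0=0$, and let $s_1,\dots,s_n$ be independent uniform signs. Given $v_{t-1}$, choose a unit vector $u_t$ orthogonal to it and a unit vector $u_t'$ with $\det(u_t',u_t)=1$. Set $v_t=v_{t-1}+\eta s_tu_t$, so that $\|v_t\|^2=t\eta^2\leq1$. Let $y_t\in\Delta(J)$ have barycenter $v_{t-1}+s_tu_t'$, which lies in the square, and let $f=f_{v_n}$. Since $(v_t)$ is a martingale,
\[
\E[f(i,y_t)\mid s_1,\dots,s_t]=f_{v_t}(i,y_t)=s_t\det(i-v_{t-1},\,u_t'-\eta u_t)+\eta .
\]
Averaging over $s_t$ gives (G). \eop

We shall run many copies of a trap one after the other. The copy in use is singled out by a random skew-symmetric matrix. Fix $\delta\in(0,1/2]$ and an integer $m\geq2$ such that $\delta m$ is an integer. Write $[m]=\{1,\dots,m\}$ and $m'=(1-\delta)m$. Let $(z_1,\dots,z_m)$ be a uniformly random ordering of $[m]$, and let $T$ be the skew-symmetric matrix defined for $r<s$ by
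\[
T(z_r,z_s)=\begin{cases}\delta/2&\text{if } s\leq m',\\ -1&\text{if } r\leq m'<s,\\ 0&\text{if } m'<r.\end{cases}
\]

\begin{lemma}\label{tournament}
For $s\leq m'$ and $z\in[m]$, we have $\E[T(z,z_s)\mid z_1,\dots,z_s]\geq\delta/2$ on the event $\{z\neq z_s\}$.
\end{lemma}
\textbf{Proof:} If $z$ is one of $z_1,\dots,z_{s-1}$, then $T(z,z_s)=\delta/2$. Otherwise, the rank of $z$ exceeds $m'$ with conditional probability $\delta m/(m-s)\geq\delta$, and then $T(z,z_s)=1$. In the remaining case, $T(z,z_s)=-\delta/2$. \eop

\begin{proposition}\label{product}
Assume that there is a trap on $I\times J$ of length $n$, gain $g$ and amplitude $\alpha$. Then there are traps of length $(1-\delta)mn$, gain $(1-\delta)g$ and amplitude $4\alpha/\delta^2$:
\begin{enumerate}
\item[i)] with rows $[m]\times I$ and columns $J\sqcup[m]$;
\item[ii)] with rows $I\sqcup[m]$ and columns $[m]\times J$.
\end{enumerate}
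\end{proposition}

In $i)$, each copy has its own rows, and the new columns penalize the rows of all the copies that are not in use. Related phase constructions appear in lower bounds for swap regret and calibration \cite{BM,Ito,Peng}. Point $ii)$ is the one that allows the sizes to multiply. There, all the copies share the same rows, so Player~1 cannot respond to all of them at once. The new rows compensate him whenever Player~2 mixes several copies. The matrix $T$ prevents him from collecting this compensation along the actual play.

\medskip
\noindent\textbf{Proof:} Take independent copies $(f^z,y_1^z,\dots,y_n^z)$, $z\in[m]$, of the given trap, independent of the ordering. The stages of the new traps are the pairs $(s,t)$ with $s\leq m'$ and $t\leq n$, in lexicographic order. Let $\cH$ be the $\sigma$-field generated by $z_1,\dots,z_s$, by the sequences $y^{z_1},\dots,y^{z_{s-1}}$, and by $y_1^{z_s},\dots,y_{t-1}^{z_s}$. In both constructions, the actions before stage $(s,t)$ are $\cH$-measurable, so it suffices to check (G) conditionally on $\cH$. By independence,
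\begin{equation}\label{cond}
\E\big[f^{z_s}(i,y_t^{z_s})\mid\cH\big]\geq g,\qquad\E\big[T(z,z_s)\mid\cH\big]\geq\frac\delta2\,\mathbf 1_{z\neq z_s}.
\end{equation}
We write $e_z$ for the Dirac mass at $z$.

\medskip
\noindent$i)$ For $z,z'\in[m]$, $i\in I$ and $j\in J$, define
\[
f'\big((z,i),j\big)=f^z(i,j),\qquad f'\big((z,i),z'\big)=\frac{4\alpha}{\delta^2}\,T(z,z').
\]
The action at stage $(s,t)$ is $(1-\delta)y_t^{z_s}+\delta e_{z_s}$. The conditional expected value of the row $(z,i)$ is at least $(1-\delta)g$ if $z=z_s$, by (\ref{cond}) and because $T(z_s,z_s)=0$. If $z\neq z_s$, it is at least $-\alpha+2\alpha\geq g$. This proves (G).

For (F), write a distribution on the new columns as $(1-\omega)q+\omega\nu$, with $q\in\Delta(J)$, $\nu\in\Delta([m])$ and $\omega\in[0,1]$. Let $x$ be a response to $q$. Against $\nu\otimes x$, the value of $f'$ is
\[
(1-\omega)\sum_z\nu_zf^z(x,q)+\omega\,\frac{4\alpha}{\delta^2}\,T(\nu,\nu)\leq0,
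\]
since $T(\nu,\nu)=0$.

\medskip
\noindent$ii)$ For $z,z'\in[m]$, $i\in I$ and $j\in J$, define
\begin{align*}
f'\big(i,(z,j)\big)&=f^z(i,j)-\delta g,\\
f'\big(z',(z,j)\big)&=\frac{2\alpha}{\delta^2}\Big(T(z',z)-\frac\delta2\,\mathbf 1_{z'\neq z}\Big)+(1-\delta)g .
\end{align*}
As $\delta\leq1/2$ and $g\leq\alpha$, we have $|f'|\leq4\alpha/\delta^2$. The action at stage $(s,t)$ is $e_{z_s}\otimes y_t^{z_s}$. By (\ref{cond}), every row has conditional expected value at least $(1-\delta)g$, which is (G).

For (F), write a distribution on the new columns as $q'=\sum_z\nu_z\,e_z\otimes q^z$, and let $x^z$ be a response to $q^z$. Put
\[
x'=(1-\delta)\sum_z\nu_zx^z+\delta\nu,\qquad\kappa=\sum_{z\neq z'}\nu_z\nu_{z'} .
\]
The quantity $f^z(x^{z'},q^z)$ is at most $0$ if $z=z'$, and at most $\alpha$ otherwise. Using again $T(\nu,\nu)=0$, we get
\[
f'(x',q')\leq(1-\delta)(\alpha\kappa-\delta g)+\delta\Big(-\frac{\alpha\kappa}{\delta}+(1-\delta)g\Big)=-\delta\alpha\kappa\leq0 .
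\]
In both cases, the response does not depend on the value taken by $f'$, as required. \eop

\section{Optimal rate in finite games}\label{secfinite}

Each use of Proposition~\ref{product} costs a constant factor. We alternate its two points and let $m$ grow with the game, so that $O(\log\log|I||J|)$ steps are enough.

\begin{theorem}\label{finite}\
\begin{enumerate}
\item[i)] In a finite game with payoffs in the unit ball of any norm, every closed convex approachable set $C$ admits a strategy such that $\E\,d(\overline{\rho}_n,C)\leq\sqrt{2|I||J|/n}$ for all $n$.
\item[ii)] For every $R\geq1$, there are $c,\kappa>0$ with the following property. Let $N,M\geq4$ satisfy $M^{1/R}\leq N\leq M^R$, and let $n\geq1$. There is a game with $|I|=N$, $|J|=M$ and payoffs in the unit ball of $(\R^k,\|\cdot\|_\infty)$, in which the negative orthant $C$ is approachable, but against every strategy of Player~1 some fixed sequence of actions gives
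\begin{equation}\label{finitebound}
\E\,d(\overline{\rho}_n,C)\geq\frac{c}{(\log NM)^{\kappa}}\,\min\Big\{1,\sqrt{\frac{NM}{n}}\Big\}.
\end{equation}
\end{enumerate}
\end{theorem}
\textbf{Proof:} Point $i)$ is essentially in \cite{MPS}, and we include the short argument. Let $U_n=\sum_{t\leq n}(\delta_{(i_t,j_t)}-x_t^*\otimes y_t^*)\in\R^{I\times J}$. At stage $n$, Player~1 plays optimally as the minimizer in the matrix game $U_{n-1}$. He takes $y_n^*$ optimal for the maximizer, and $x_n^*$ such that $\rho(x_n^*,y_n^*)\in C$. As in Section~\ref{secupper}, $\E\|U_n\|_2^2\leq2n$. Since $C$ is convex, $d(\overline{\rho}_n,C)\leq\|U_n\|_1/n\leq\sqrt{|I||J|}\,\|U_n\|_2/n$.

\medskip
For $ii)$, we first build a trap. Let $r=\lceil2R\rceil$. Call a pair $(u,v)$ of integers balanced if $u,v\geq2$, $u\leq rv$ and $v\leq ru$. The pair $(\lfloor\log_2N\rfloor,\lfloor\log_2M\rfloor)$ is balanced.

Let $(u,v)$ be balanced with $u\geq v\geq2r$, and put $h=\lfloor v/2\rfloor\geq r$. The pair $(u-h,v-1)$ is balanced, because $u-h\leq r(v-1)$ and $u-h\geq v/2$. Apply Proposition~\ref{product} $i)$, with $m=2^h$ and $\delta=1/2$, to a trap with $2^{u-h}$ rows and $2^{v-1}$ columns. After duplicating columns, we obtain a trap with $2^u$ rows and $2^v$ columns. The length is multiplied by $2^{h-1}$, the number of entries by $2^{h+1}$, and the ratio $g/\alpha$ by $1/32$. If $v>u\geq2r$, we proceed symmetrically with Proposition~\ref{product} $ii)$.

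Each such reduction lowers $u+v$ by at least $\min(u,v)/2\geq(u+v)/(2r+2)$. Starting from $(\lfloor\log_2N\rfloor,\lfloor\log_2M\rfloor)$, we thus reach, after
\[
\ell\leq(2r+2)\ln\log_2(NM)
\]
reductions, a balanced pair whose smaller entry is less than $2r$. Its sum is at most $2r(r+1)$. For this last pair, use the trap of Lemma~\ref{base} with length $n_0$. Going back up, we get a trap with $N$ rows and $M$ columns such that
\[
\text{length}\geq n_0\,\frac{NM}{4}\,4^{-\ell}\,2^{-2r(r+1)},\qquad\frac g\alpha=\frac{32^{-\ell}}{15\sqrt{n_0}} .
\]
Choose the least $n_0\geq1$ for which this bound on the length is at least $n$, and shorten the trap to length $n$. Then $g/\alpha\geq c_r\,64^{-\ell}\min\{1,\sqrt{NM/n}\}$ for some $c_r>0$. Since $64^\ell\leq(\log_2NM)^{9(r+1)}$, the ratio $g/\alpha$ is at least the right-hand side of (\ref{finitebound}), with $\kappa=9(r+1)$.

Now let $\rho(i,j)=(\varphi(i,j)/\alpha)_{\varphi\in\cF}$. By (F), the negative orthant satisfies (\ref{blackwell}). Player~2 draws the trap, and then draws each $j_t$ independently from $y_t$. Given $y_1,\dots,y_{t-1}$, the action $i_t$ is independent of $(f,y_t,j_t)$, so $\E f(i_t,j_t)\geq g$ by (G). Looking at the coordinate $f$ of the payoff,
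\[
\E\,d(\overline{\rho}_n,C)\geq\frac1{n\alpha}\sum_{t=1}^n\E f(i_t,j_t)\geq\frac g\alpha .
\]
This strategy of Player~2 is a mixture of fixed sequences, and one of them does at least as well. \eop

Some relation between $N$ and $M$ is needed in $ii)$. Indeed, responding to calibrated forecasts gives rates that depend on $|J|$ only \cite{FV,FM}.

With full monitoring, the Euclidean rate depends neither on the numbers of actions nor on the dimension of the payoffs. This fails with partial monitoring, even for the simplest signals, because Player~2 can choose the inequality $f$ as a hidden part of his action.

\begin{corollary}\label{partial}
Let $N$, $M$ and $n$ be as in Theorem~\ref{finite} $ii)$. There is a game with partial monitoring in which Player~1 has $N$ actions, the signal is a function of the action of Player~2 and takes $M$ values, and payoffs have Euclidean norm at most $2$, such that the cube $C=[0,1]^k$ is approachable but (\ref{finitebound}) holds for the Euclidean distance against every strategy of Player~1.
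\end{corollary}
\textbf{Proof:} Use the same trap. Player~2 chooses a pair $(j,\varphi)\in J\times\cF$, and the signal is $j$. The payoff in $\R^{\cF}$ has coordinate $\varphi$ equal to $1+\varphi(i,j)/\alpha\in[0,2]$, and its other coordinates vanish.

Let $q\in\Delta(J\times\cF)$ have marginal $y$ on $J$, and let $x$ be a response to $y$. The coordinate $\varphi$ of $\rho(x,q)$ satisfies
\[
0\leq\sum_jq(j,\varphi)\Big(1+\frac{\varphi(x,j)}\alpha\Big)\leq\sum_jy(j)\Big(1+\frac{\varphi(x,j)}\alpha\Big)\leq1 .
\]
The cube is therefore approachable, by the condition of \cite{Perchet} recalled in the introduction. If Player~2 draws the trap and plays $(j_t,f)$ at stage $t$, Player~1 only observes the $j_t$. As above, the coordinate $f$ of $\overline{\rho}_n$ has expectation at least $1+g/\alpha$. \eop

\section{Optimal rate in the purely informative game}\label{seclower}

In this section, $X$ and $Y$ have nonempty interiors.

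\begin{theorem}\label{lower}
There is a constant $c>0$, depending only on $X$, $Y$ and $p$, such that:
\begin{enumerate}
\item[i)] for every $n$, there is a closed convex approachable set $C$ with
\[
\inf_\sigma\sup_\tau W_p(\overline{\theta}_n,C)\geq c\,n^{-1/\max(D,2p)};
\]
\item[ii)] there is a single closed convex approachable set $C$ with
\[
\inf_\sigma\sup_\tau W_p(\overline{\theta}_n,C)\geq c\,n^{-1/D}(\log_22n)^{-2}\qquad\text{for every }n.
\]
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{upper}, point $i)$ proves (\ref{main}). We need two lemmas. Say that a trap is \emph{$p$-embedded} if its rows are points of $\R^a$, its columns are points of $\R^b$, and
\[
|\varphi(z)-\varphi(z')|\leq\|z-z'\|_\infty^p\qquad\text{for all }\varphi\in\cF\text{ and }z,z'\in I\times J .
\]
The first lemma turns such a trap into a target, by means of a Kantorovitch transform. Let $\pi:X\to I$ and $\pi':Y\to J$ be Borel nearest-point maps for $\|\cdot\|_\infty$. For $\varphi\in\cF$, define the continuous function
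\begin{equation}\label{transform}
\widehat\varphi(z')=\max\Big\{-\alpha,\ \sup_{(x,j)\in X\times J}\big[\varphi(\pi x,j)-2^p\|(x,j)-z'\|_\infty^p\big]\Big\},\qquad z'\in Z .
\end{equation}

\begin{lemma}\label{target}
Consider a $p$-embedded trap of length $n$ and gain $g$, with $I\subset X$ and $J\subset Y$. The closed convex set
\[
C=\Big\{\theta\in\Delta(Z);\ \int\widehat\varphi\dd\theta\leq0\ \text{ for all }\varphi\in\cF\Big\}
\]
satisfies (\ref{convex}), and $\inf_\sigma\sup_\tau W_p^p(\overline{\theta}_n,C)\geq2^{-p}g$.
\end{lemma}
\textbf{Proof:} Let $i\in I$ and $y\in Y$. For $x\in X$ and $j\in J$, the definition of nearest points gives $\|\pi x-i\|_\infty\leq2\|x-i\|_\infty$ and $\|j-\pi'y\|_\infty\leq2\|j-y\|_\infty$. Hence
\[
\varphi(\pi x,j)\leq\varphi(i,\pi'y)+2^p\|(x,j)-(i,y)\|_\infty^p,
\]
so that $\widehat\varphi(i,y)\leq\varphi(i,\pi'y)$. Consequently, if $\bx\in\Delta(I)$ is a response to the image measure $\pi'\sharp\by$, then $\bx\otimes\by\in C$.

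Fix $\sigma$, draw the trap, and let Player~2 play $\by_t=y_t$. The measure $\overline{\theta}_n$ is carried by $X\times J$, and $f(\pi x,j)-\widehat f(z')\leq2^p\|(x,j)-z'\|^p$ by (\ref{transform}). Integrating against any coupling, we obtain for every $\theta\in C$
\[
2^p\,W_p^p(\overline{\theta}_n,\theta)\geq\int f(\pi x,j)\dd\overline{\theta}_n-\int\widehat f\dd\theta\geq\frac1n\sum_{t=1}^nf(\pi\sharp\bx_t,y_t).
\]
Since $\bx_t$ is a function of $y_1,\dots,y_{t-1}$, the last average has expectation at least $g$ by (G). It is therefore at least $g$ for some realization. \eop

The second lemma packs a long trap into two cubes. The amplitude of a Lipschitz function may grow with the scale. We use this freedom to let $\delta$ decrease at coarser scales, so that the losses in Proposition~\ref{product} have a convergent product.

\begin{lemma}\label{packing}
There is $c>0$, depending only on $a$ and $b$, such that for every $n\geq1$ and $s>0$ there is a $1$-embedded trap with $I\subset[0,s]^a$ and $J\subset[0,s]^b$, of length $n$, amplitude at most $s$ and gain at least $c\,s\,n^{-1/D}$.
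\end{lemma}
\textbf{Proof:} Say that a $1$-embedded trap has size $(r,r')$ if $I\subset[0,r]^a$ and $J\subset[0,r']^b$.

\medskip
\noindent\underline{Step 1: embedding the products.} Let $\beta\geq2$ be an integer such that $\delta\beta$ is an integer. Apply Proposition~\ref{product} $i)$ with $m=\beta^a$ to a trap of size $(r,r')$, and let $\alpha'\geq4\alpha/\delta^2$. Place the $m$ copies of $I$ by translating $I$ by the vectors of $(r+2\alpha')\{0,\dots,\beta-1\}^a$. Place the $m$ new columns at the points $(r'+2\alpha'l,0,\dots,0)$, $1\leq l\leq m$.

Consider two entries at distance less than $2\alpha'$. Their rows belong to the same copy. Their columns either both lie in $J$, or are the same new column. In the first case the Lipschitz inequality is inherited, and in the second the two values are equal. For entries at distance at least $2\alpha'$, the inequality follows from $|f'|\leq\alpha'$. The new trap is thus $1$-embedded, with size $(\beta(r+2\alpha'),\,r'+2m\alpha')$.

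In the same way, Proposition~\ref{product} $ii)$ with $m=\beta^b$ gives size $(r+2m\alpha',\,\beta(r'+2\alpha'))$. Here the value on a new row depends only on that row and on the copy containing the column.

Apply $i)$ and then $ii)$ to a trap of size $(r,r)$, and call this a \emph{round} with parameters $(\beta,\delta)$. It multiplies the length by $(1-\delta)^2\beta^D$, the gain by $(1-\delta)^2$ and the amplitude by $16\delta^{-4}$. If $\alpha'$ bounds the final amplitude, both sides of the new size are at most
\begin{equation}\label{size}
\beta\,(r+4\beta^D\alpha').
\end{equation}

\noindent\underline{Step 2: iteration.} Start from the trap of Lemma~\ref{base} with length $1$, gain $1$ and amplitude $\alpha_0=15$. Putting its rows and its columns on a line with spacing $30$, we may take $r_0=90$. For $k=1,2,\dots$, perform a round with $\beta_k=2^{5k}$ and $\delta_k=2^{-k}$. Put
\[
L_k=\beta_1\cdots\beta_k=2^{5k(k+1)/2},\qquad c_0=\prod_{k\geq1}(1-2^{-k})^2>0,
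\]
with $L_0=1$. After $k$ rounds, the length is at least $c_0L_k^D$, the gain is at least $c_0$, and the amplitude is $\alpha_k=15\cdot2^{2k^2+6k}$. By (\ref{size}), the size is $(r_k,r_k)$ with
\[
\frac{r_k}{L_k}-\frac{r_{k-1}}{L_{k-1}}=\frac{4\beta_k^D\alpha_k}{L_{k-1}}=60\cdot2^{-k^2/2+(5D+17/2)k}.
\]
These terms are summable. Hence there is a constant $K_0$ such that
\begin{equation}\label{bounded}
r_k+4\beta_{k+1}^D\alpha_{k+1}\leq K_0L_k\qquad\text{for all }k\geq0 .
\end{equation}

\noindent\underline{Step 3: adjusting the length.} Every power of two $L\geq2$ can be written $L=\beta L_k$, where $\beta$ is a power of two and $2\leq\beta\leq\beta_{k+1}$. After the first $k$ rounds, perform a last one with parameters $(\beta,1/2)$. The amplitude becomes $256\,\alpha_k\leq\alpha_{k+1}$. By (\ref{size}) and (\ref{bounded}), the amplitude and both sides of the size are at most $K_0L$. The length is at least $c_0L^D/4$, and the gain is at least $c_0/4$.

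Take the least such $L$ with $c_0L^D/4\geq n$, so that $L\leq2(4n/c_0)^{1/D}$. Shorten the trap to length $n$, and multiply the rows, the columns and $f$ by $s/(K_0L)$. \eop

\noindent\textbf{Proof of Theorem~\ref{lower}.} Fix $s>0$ such that both $X$ and $Y$ contain a cube of side $5s$.

\medskip
\noindent$i)$ Lemmas~\ref{packing} and~\ref{target}, with exponent $1$, give a convex approachable set for which $W_p\geq W_1\geq c\,n^{-1/D}$. To get the order $n^{-1/2p}$, take the trap of Lemma~\ref{base}. Put its rows in $X$ and its columns in $Y$, on lines with spacing $s$, and multiply $f$ by $s^p/30$. This trap is $p$-embedded and has gain $s^p/(30\sqrt n)$, so Lemma~\ref{target} applies. Use whichever of the two sets gives the larger bound.

\medskip
\noindent$ii)$ For $k\geq1$, take the trap of Lemma~\ref{packing} with length $2^k$ and side $s_k=s/k^2$. Let $J_k$ be its set of columns and $\alpha^{(k)}\leq s_k$ its amplitude. Since $3\sum_ks_k<5s$, we can translate these traps into $X\times Y$ so that the open $s_k$-neighborhoods $O_k$ of the sets $J_k$, for $\|\cdot\|_\infty$, are disjoint. Let $C_k$ be the set given by Lemma~\ref{target} with exponent $1$, and let $C=\bigcap_kC_k$.

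By (\ref{transform}), the functions defining $C_k$ are at most $\alpha^{(k)}$ everywhere, and equal to $-\alpha^{(k)}$ outside $X\times O_k$. So if $\by(O_k)\leq1/2$, then $\bx\otimes\by\in C_k$ for every $\bx$. For a given $\by$, at most one index $k$ satisfies $\by(O_k)>1/2$, and it suffices to choose $\bx$ with $\bx\otimes\by\in C_k$ for that index. Thus $C$ satisfies (\ref{convex}) and is approachable.

Given $n$, let $2^{k-1}\leq n<2^k$ and shorten the $k$-th trap to length $n$; this does not change $C_k$. Since $C\subset C_k$, Lemma~\ref{target} gives
\[
\inf_\sigma\sup_\tau W_1(\overline{\theta}_n,C)\geq\frac{c\,s}{2k^2}\,2^{-k/D},
\]
where $c$ is the constant of Lemma~\ref{packing}. As $k\leq\log_22n$, this is the announced bound. \eop

\section*{Concluding remarks}

Three logarithmic gaps remain: at the critical dimension $a+b=2p$, for a target that is fixed independently of $n$, and in Theorem~\ref{finite}. We also do not know whether the rate in Proposition~\ref{pure} is always optimal.

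The lower bounds are worst-case statements, and their targets are built for the purpose. Particular targets can be approached faster. For instance, the strategies of \cite{KP} for a fixed game with partial monitoring have exponents that do not depend on the dimensions. Corollary~\ref{partial} shows that the sizes must then reappear in the constants, although it uses a game in which Player~2 has very many actions and payoffs have very many coordinates.

Theorem~\ref{lower} needs a continuum of actions for both players, because each scale uses new rows and new columns. When $X$ or $Y$ is finite, the upper bound remains valid but need not be sharp; the case of a finite $Y$ contains the problem of the distance to calibration. Finally, we have only considered ordinary averages. The question raised in \cite{PQ} about displacement averages of mixed actions is not addressed here.

\appendix

\section{Proof of the necessary part of Theorem~\ref{upper}}\label{appnec}

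Let $E$ be approachable. For each $k\geq1$, let $\sigma_k$ and $N_k\geq k$ be given by the definition with $\varepsilon=1/k$. Let $A_k$ be the set of all the averages $\overline{\theta}_n$, $n\geq N_k$, that occur on some play of $\sigma_k$. Put
\[
A=\bigcap_{m\geq1}\overline{\bigcup_{k\geq m}A_k}.
\]
This set is closed, nonempty by compactness, and contained in $E$.

Fix $\theta\in A$, $\lambda\in[0,1]$ and $\by\in\Delta(Y)$. Along a sequence of indices $k$ tending to infinity, there are plays of $\sigma_k$ of lengths $n_k\geq N_k$ whose averages $\theta^k$ converge to $\theta$. Since $n_k\to\infty$, we can choose integers $m_k\geq1$ such that $\lambda_k=m_k/(n_k+m_k)$ tends to $\lambda$. Extend the $k$-th play by $m_k$ stages in which Player~2 plays $\by$, and let $\bx^k$ be the average action of Player~1 on these stages. Then
\[
(1-\lambda_k)\theta^k+\lambda_k\,\bx^k\otimes\by\in A_k .
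\]
Any cluster point $\bx$ of $(\bx^k)$ satisfies $(1-\lambda)\theta+\lambda\,\bx\otimes\by\in A$. Thus $A$ is responsive. \eop

\section{Proof of Proposition~\ref{pure}}\label{apppure}

For the necessary part, define $A$ as in Appendix~\ref{appnec}, and let $G$ be full. During the $m_k$ additional stages, let Player~2 answer the action $x$ prescribed by $\sigma_k$ with some $y$ such that $(x,y)\in G$. The average outcome of these stages belongs to the compact set $\Delta(G)$, and we pass to the limit as before.

For the sufficient part, let $v_n=\min_x\max_y\phi_n(x,y)$, and let Player~1 play a minimizer; these extrema exist because $\phi_n$ takes finitely many values. The set $G_n=\{z\in Z;\ \phi_n(z)\geq v_n\}$ projects onto $X$, so its closure is full. Player~1 can therefore choose a probability $\mu_n$ on this closure such that $\overline{\mu}_n\in A$. He then chooses $\theta_n^*$, finitely supported in $G_n$, with $W_p(\theta_n^*,\mu_n)\leq2^{-n}$. We have
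\[
\int\phi_n\dd\theta_n\leq v_n\leq\int\phi_n\dd\theta_n^*,
\]
so Lemma~\ref{steer} applies. Averaging the couplings gives $W_p^p(\overline{\theta}{}^*_n,\overline{\mu}_n)\leq1/n\leq\varepsilon_p(n)^p$, and the rate follows, after increasing $K$.

For a convex set $E$, the last assertion follows by taking $\lambda=1$ in one direction, and $A=E$ in the other. \eop

\begin{thebibliography}{99}

\bibitem{ABRT} J.~Abernethy, P.~Bartlett, A.~Rakhlin and A.~Tewari. Optimal strategies and minimax lower bounds for online convex games. \emph{COLT}, 2008.

\bibitem{AFFLS} I.~Anagnostides, G.~Farina, M.~Fishelson, H.~Luo and J.~Schneider. Swap regret minimization through response-based approachability. arXiv:2602.06264, 2026.

\bibitem{AQS} S.~As Soulaimani, M.~Quincampoix and S.~Sorin. Repeated games and qualitative differential games: approachability and comparison of strategies. \emph{SIAM J. Control Optim.}, 48, 2009.

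\bibitem{BS} A.~Bernstein and N.~Shimkin. Response-based approachability with applications to generalized no-regret problems. \emph{J. Mach. Learn. Res.}, 16, 2015.

\bibitem{Blackwell} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.}, 6, 1956.

\bibitem{BM} A.~Blum and Y.~Mansour. From external to internal regret. \emph{J. Mach. Learn. Res.}, 8, 2007.

\bibitem{Dann} C.~Dann, Y.~Mansour, M.~Mohri, J.~Schneider and B.~Sivan. Pseudonorm approachability and applications to regret minimization. \emph{ALT}, 2023.

\bibitem{FM} M.~Fishelson and M.~Mohri. High-dimensional online calibration from harmonic weights. arXiv:2610.07740, 2026.

\bibitem{FV} D.~Foster and R.~Vohra. Asymptotic calibration. \emph{Biometrika}, 85, 1998.

\bibitem{FG} N.~Fournier and A.~Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields}, 162, 2015.

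\bibitem{GSTT} P.~Gopalan, K.~Stavropoulos, K.~Talwar and P.~Tankala. The importance of being smoothly calibrated. arXiv:2603.16015, 2026.

\bibitem{Ito} S.~Ito. A tight lower bound and efficient reduction for swap regret. \emph{NeurIPS}, 2020.

\bibitem{JG} K.~Ji and Q.~Gu. A matching lower bound for online smooth calibration. arXiv:2611.16097, 2026.

\bibitem{KS} N.~N.~Krasovskii and A.~I.~Subbotin. \emph{Game-Theoretical Control Problems}. Springer, 1988.

\bibitem{KP} J.~Kwon and V.~Perchet. Online learning and Blackwell approachability with partial monitoring: optimal convergence rates. \emph{AISTATS}, 2017.

\bibitem{MPS} S.~Mannor, V.~Perchet and G.~Stoltz. Set-valued approachability and online learning with partial monitoring. \emph{J. Mach. Learn. Res.}, 15, 2014. Earlier version: arXiv:1105.4995.

\bibitem{Peng} B.~Peng. High dimensional online calibration in polynomial time. arXiv:2504.09096, 2025.

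\bibitem{Perchet} V.~Perchet. Approachability of convex sets in games with partial monitoring. \emph{J. Optim. Theory Appl.}, 149, 2011.

\bibitem{PQ} V.~Perchet and M.~Quincampoix. On an unified framework for approachability in games with or without signals. arXiv:1301.3609, 2013.

\bibitem{PQ2} V.~Perchet and M.~Quincampoix. A differential game on Wasserstein space. Application to weak approachability with partial monitoring. arXiv:1811.04575, 2018.

\bibitem{QZ} M.~Qiao and L.~Zheng. On the distance from calibration in sequential prediction. \emph{COLT}, 2024.

\bibitem{RST} A.~Rakhlin, K.~Sridharan and A.~Tewari. Online learning: beyond regret. \emph{COLT}, 2011.

\bibitem{Spencer} J.~Spencer. Balancing games. \emph{J. Combin. Theory Ser. B}, 23, 1977.

\bibitem{Spinat} X.~Spinat. A necessary and sufficient condition for approachability. \emph{Math. Oper. Res.}, 27, 2002.

\bibitem{Telgarsky} M.~Telgarsky. Blackwell approachability and minimax theory. arXiv:1110.1514, 2011.

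\bibitem{WB} J.~Weed and F.~Bach. Sharp asymptotic and finite-sample rates of convergence of empirical measures in Wasserstein distance. \emph{Bernoulli}, 25, 2019.

\end{thebibliography}

\end{document}
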